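\documentclass[reprint,aip,jmp,a4paper,onecolumn]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rotation Forms and Monodromy: A Short Proof of the Residue Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integrable Hamiltonian systems with two degrees of freedom and a circle
symmetry, Efstathiou, Giacobbe, Marde\v{s}i\'c, and Sugny expressed the
monodromy along a closed path as a sum of residues of a rotation 1-form. We
give a short proof of their theorem under the same hypotheses. The cycle whose
transport defines the monodromy sweeps out an annulus that meets each orbit of
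the circle action once, and the formula is Stokes' theorem on this annulus. The
argument needs neither a study of the jumps of the rotation number nor
characteristic classes. It also shows that the formula comes from a relation in
integer homology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec/intro}

An integrable Hamiltonian system with two degrees of freedom is given by a map
$F=(F_1,F_2):M\to\mathbb R^2$ on a four-dimensional symplectic manifold, with
$\{F_1,F_2\}=0$. When the fibers of $F$ are compact and connected, the regular
ones are tori and form a bundle \cite{Arnold1989}. A homology cycle carried
along a closed path $\Gamma$ of regular values may come back as a different
cycle. This is the \emph{monodromy} of Duistermaat \cite{Duistermaat1980}, an
obstruction to global action coordinates. If $F$ is invariant under a
Hamiltonian circle action with momentum $J$, then the monodromy is described by
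one integer $k$, the \emph{monodromy number}.

Early examples with $k\ne0$ are the spherical pendulum \cite{Duistermaat1980}
and the champagne bottle \cite{Bates1991}. The classical way to find $k$ is to
follow the rotation number along $\Gamma$ \cite{Cushman2015}, which in the
complex domain leads to residues of meromorphic forms
\cite{Sugny2008,Gutierrez2022}. A topological alternative identifies $k$ with
the Euler number of the circle bundle
$F^{-1}(\Gamma)\to F^{-1}(\Gamma)/\mathbb S^1$
\cite{Bolsinov2004,EM2017,MBE2020}. Both methods are surveyed in
Ref.~\citenum{MBE2021}.

Efstathiou, Giacobbe, Marde\v{s}i\'c, and Sugny \cite{EGMS2017} found a real
residue formula for $k$. They introduced \emph{rotation 1-forms}, which are
closed forms $\vartheta$ with $\vartheta(X_J)=1$ defined outside a set of poles
(Definition~\ref{def/form}). Our purpose is to give a simpler proof of their
main result, which reads as follows.

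\begin{theorem}[Ref.~\citenum{EGMS2017}, Theorem 1]\label{thm/main}
Let $F$ be an integrable system with two degrees of freedom and compact
connected fibers, and let $\Gamma$ be a closed path of regular values. Suppose
that a Hamiltonian circle action with momentum $J$ is defined near
$F^{-1}(\Gamma)$ and preserves $F$. Let $\vartheta$ be a rotation 1-form for
$X_J$ which has a two-dimensional polar set $\Pi$ and is transversal to $F$.
Suppose that $\Gamma$ meets $F(\Pi)$ transversally, at finitely many values
$v_i$. Then $\Pi\cap F^{-1}(\Gamma)$ consists of finitely many orbits
$\mathbb S^1p_{ij}\subset F^{-1}(v_i)$, and
\begin{equation}\label{eq/main}
  k=\frac1{2\pi}\sum_{ij}\int_{\delta_{ij}}\vartheta ,
\end{equation}
where $\delta_{ij}$ is a loop around $\mathbb S^1p_{ij}$, oriented as in
Definition~\ref{def/loop}.
\end{theorem}

Our proof also gives a statement that involves only the position of the poles.

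\begin{corollary}\label{cor/homology}
Under the same hypotheses, let $\gamma_J$ be an orbit of the circle action in a
fiber over $\Gamma$ that contains no poles. Then
$k[\gamma_J]=\sum_{ij}[\delta_{ij}]$ in
$H_1(F^{-1}(\Gamma)\setminus\Pi,\mathbb Z)$.
\end{corollary}

The idea of applying Stokes' theorem to a surface punctured at the poles is
taken from Ref.~\citenum{EGMS2017}. The simplification lies in where the bundle
is cut. The surface used there is made of Hamiltonian trajectories, and its
boundary curves run around $\Gamma$. The resulting sum is linked to $k$ through
an auxiliary discontinuous function and the rotation number. We cut along one
fiber instead. The boundary curves are then a cycle and its transport, and
their difference is $k\gamma_J$ by the definition of $k$.

The description of transport by a surface in the bundle cut along a fiber is
familiar from work on fractional monodromy \cite{EB2013,ME2017}. In the complex
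setting, Ref.~\citenum{Gutierrez2022} likewise deforms the difference of a
final and an initial cycle into a loop around a pole. Our contribution is to
observe that, for rotation forms, this surface gives the whole of
Theorem~\ref{thm/main} in one step.

The paper is arranged as follows. Section~\ref{sec/monodromy} recalls the
definitions and contains the proof. Section~\ref{sec/example} checks the
orientations on an example. Section~\ref{sec/discussion} compares the proof
with the earlier approaches.

\section{Monodromy and Rotation Forms}
\label{sec/monodromy}

Write $\varphi^\xi$, $\xi\in\mathbb R^2$, for the time-one flow of
$\xi_1X_{F_1}+\xi_2X_{F_2}$. Apart from Stokes' theorem, the only result we use
is the Liouville-Arnold theorem \cite{Arnold1989,Duistermaat1980}, which is
needed already to define $k$. We use it in the following form.

\emph{Over its regular values, $F$ is a smooth fiber bundle. On a regular fiber
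$F^{-1}(v)$ the $\mathbb R^2$ action $\varphi$ is transitive, and its
stabilizer is a lattice $\Lambda_v$. Every basis of $\Lambda_v$ extends to a
smooth family of bases of the nearby lattices.}

Thus $F^{-1}(v)\simeq\mathbb R^2/\Lambda_v$. We identify $\xi\in\Lambda_v$ with
the class in $H_1(F^{-1}(v),\mathbb Z)$ of the loop
$t\mapsto\varphi^{t\xi}(p)$, $t\in\mathbb R/\mathbb Z$, where $p$ is any point
of the fiber.

\subsection{The Monodromy Number}

The field $X_J$ is tangent to the fibers and commutes with $\varphi$, so on
each fiber it is a constant combination of $X_{F_1}$ and $X_{F_2}$. Its
$2\pi$-periodic orbits define a vector $\gamma_J\in\Lambda_v$ that depends
continuously on $v$. As in Ref.~\citenum{EGMS2017}, the action is understood to
be free on the regular fibers, so $\gamma_J$ is primitive; see also
Remark~\ref{rem/conventions}.

Parameterize $\Gamma$ smoothly by $s\in[0,1]$. Complete $\gamma_J$ to a basis
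$\{\gamma_J,\gamma_0\}$ of $\Lambda_{\Gamma(0)}$, and continue it to bases
$\{\gamma_J,\gamma_s\}$ of $\Lambda_{\Gamma(s)}$. The first vector returns to
itself and the determinant keeps its sign, so
\begin{equation}\label{eq/k}
  \gamma_1=\gamma_0+k\gamma_J
\end{equation}
for an integer $k$. This is the \emph{monodromy number}. It does not depend on
the starting point of $\Gamma$.

\begin{remark}\label{rem/theta}
For $F=(H,J)$ we have $\gamma_J=(0,2\pi)$, and the standard choice is
$\gamma_s=(T(s),-\Theta(s))$. Here $T>0$ is the first return time of $X_H$ to a
circle orbit, and $\Theta$ is the rotation number, continued without jumps
along $\Gamma$. The second component of Eq.~\eqref{eq/k} is then
$\var_\Gamma\Theta=\Theta(1)-\Theta(0)=-2\pi k$. So our $k$ is that of
Ref.~\citenum{EGMS2017}, with the same sign.
\end{remark}

\subsection{Rotation 1-forms and Polar Orbits}

\begin{definition}[Ref.~\citenum{EGMS2017}]\label{def/form}
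A \emph{rotation 1-form} is a closed 1-form $\vartheta$ with
$\vartheta(X_J)=1$, defined on the complement of a closed
$\mathbb S^1$-invariant set $\Pi$, its \emph{polar set}. The orbits in $\Pi$
are the \emph{polar orbits}. The polar set is \emph{two-dimensional} if it is a
smooth two-dimensional submanifold away from the fixed points of the action. In
that case $\vartheta$ is \emph{transversal to $F$} if $F|_\Pi$ has rank $1$
away from the fixed points.
\end{definition}

If $\Gamma$ is not simple, we read $F^{-1}(\Gamma)$ as the bundle pulled back
to the parameter circle. A polar orbit is then counted once for each passage of
$\Gamma$ through its value.

\begin{definition}\label{def/loop}
A \emph{loop around a polar orbit} is the boundary of a small disk in
$F^{-1}(\Gamma)$ which crosses the orbit transversally at its center and
contains no other pole. The disk is oriented so that, modulo $X_J$, a lift of
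the velocity of $\Gamma$ followed by the direction of $\gamma_s$ is a positive
frame.
\end{definition}

For $F=(H,J)$, the direction of $\gamma_s$ modulo $X_J$ is that of $X_H$, so
this is the orientation used in Ref.~\citenum{EGMS2017}. The choice of disk
does not affect the class of the loop in the complement of $\Pi$. Indeed, after
shrinking, two disks are sections over the same disk of orbits. They therefore
differ by the flow of $X_J$ for a time $u$, where $u$ is a real function on the
disk. Flowing for time $\lambda u$, $0\le\lambda\le1$, deforms one boundary
into the other without touching the invariant set $\Pi$.

\subsection{Proof of the Main Theorem~\ref{thm/main}}
\label{sec/proof}

By transversality, $\Gamma$ has nonzero velocity whenever it passes through one
of the $v_i$, so it does so for only finitely many $s$. Start $\Gamma$ at any
other parameter value, and let $\sigma:[0,1]\to M$ be any smooth lift of
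$\Gamma$, closed or not. On the annulus $A=[0,1]\times\mathbb R/\mathbb Z$,
oriented by $(s,t)$, define
\begin{equation*}
  c(s,t)=\varphi^{t\gamma_s}(\sigma(s)).
\end{equation*}
Since $\{\gamma_J,\gamma_s\}$ is a basis of the lattice, the loop $c(s,\cdot)$
crosses each circle orbit in its fiber exactly once, and transversally. The
polar orbits over $\Gamma$ therefore correspond bijectively to the points of
$Z=c^{-1}(\Pi)$.

The set $Z$ is compact and lies on finitely many circles $s=\text{const}$ in
the interior of $A$. Since $F|_\Pi$ has rank $1$, we have
$T\Pi\cap\ker dF=\mathbb RX_J$. The vector $\partial_tc$ lies in $\ker dF$ but
not in $\mathbb RX_J$, so it is not tangent to $\Pi$. Hence the points of $Z$
are isolated on their circles, and $Z$ is finite. This is the first assertion.

Remove from $A$ small disjoint open disks centered at the points of $Z$. Their
images under $c$ are disks as in Definition~\ref{def/loop}, so we may take the
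$\delta_{ij}$ to be their boundaries. On the rest of $A$ the form
$c^*\vartheta$ is smooth and closed, and Stokes' theorem gives
\begin{equation*}
  \sum_{ij}\int_{\delta_{ij}}\vartheta
  =\int_{c(1,\cdot)}\vartheta-\int_{c(0,\cdot)}\vartheta .
\end{equation*}
The two loops on the right lie on the same torus $F^{-1}(\Gamma(0))$, where
$\vartheta$ is closed and has no poles. They represent $\gamma_1$ and
$\gamma_0$. By Eq.~\eqref{eq/k} and $\vartheta(X_J)=1$, the right-hand side is
$k\int_{\gamma_J}\vartheta=2\pi k$. This proves Eq.~\eqref{eq/main}.
\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor/homology}]
Start $\Gamma$ at the fiber containing $\gamma_J$. The image under $c$ of the
annulus with the disks removed is a 2-chain in $F^{-1}(\Gamma)\setminus\Pi$.
Its boundary is $c(1,\cdot)-c(0,\cdot)-\sum_{ij}\delta_{ij}$, which represents
$k[\gamma_J]-\sum_{ij}[\delta_{ij}]$.
\end{proof}

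\begin{remark}\label{rem/conventions}
Our two conventions cause no loss of generality. First, the proof of
Corollary~\ref{cor/homology} needs only that $c$ be continuous, and pairing the
corollary with the class of $\vartheta$ gives Eq.~\eqref{eq/main}. Away from
its crossings with $F(\Pi)$, the path $\Gamma$ may therefore be merely
continuous. Second, if the action is not free, then $\gamma_J$ is $m$ times a
primitive vector, with $m$ constant along $\Gamma$. The theorem applies to
$J/m$ and $m\vartheta$. Dividing by $m$ gives Eq.~\eqref{eq/main} for the
number $k\in\frac1m\mathbb Z$ defined by Eq.~\eqref{eq/k}, where $\gamma_0$ now
completes $\gamma_J/m$ to a basis.
\end{remark}

\section{Example: The Champagne Bottle}
\label{sec/example}

As a check on the orientations we repeat a computation from
Ref.~\citenum{EGMS2017}. On $T^*\mathbb R^2$ take
\begin{equation*}
  H=\tfrac12|p|^2+|q|^4-|q|^2,\qquad J=q_1p_2-q_2p_1,\qquad
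  \vartheta=\frac{q_1\,dq_2-q_2\,dq_1}{|q|^2},
\end{equation*}
with the convention that $\dot q=p$ along $X_H$. The polar set is the plane
$q=0$. There is one polar orbit over each value $(h,j)=(h,0)$ with $h>0$, and
there are none over the other regular values.

Let $\Gamma(s)=(h(s),j(s))$ cross this ray transversally, and let $Y$ be a lift
of its velocity at a pole. On $\Pi$ the field $X_J$ has no $q$-component, and
\begin{equation*}
  (dq_1\wedge dq_2)(Y,X_H)=p_2\,dq_1(Y)-p_1\,dq_2(Y)=dJ(Y)=j'(s).
\end{equation*}
The loop around the polar orbit thus winds $\sgn j'(s)$ times around the origin
of the $q$-plane, and Eq.~\eqref{eq/main} becomes $k=\sum\sgn j'(s)$, summed
over the crossings. A small counterclockwise circle around the origin of the
$(j,h)$-plane has one crossing, with $j'<0$. Hence $k=-1$, in agreement with
Ref.~\citenum{EGMS2017}.

\section{Discussion}
\label{sec/discussion}

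The proof in Ref.~\citenum{EGMS2017} chooses a closed section over $\Gamma$,
forms the torus of circle orbits through it, and studies the return map of
$X_H$ to that torus. It also introduces the integral $\Phi$ of $\vartheta$
along a returning trajectory, and passes through the equalities
\begin{equation*}
  \sum_{ij}\int_{\delta_{ij}}\vartheta
  =-\var_\Gamma\Phi=-\var_\Gamma\Theta=2\pi k .
\end{equation*}
The middle one is a separate lemma, which compares the jumps of two
discontinuous functions. Section~\ref{sec/proof} needs no closed section,
return map, or function $\Phi$, and no substitute for that lemma. The rotation
number appears only in Remark~\ref{rem/theta}, to match conventions. Moreover,
the boundary of our annulus avoids the poles for every choice of $\sigma$,
because it lies in a fiber that has none.

Another proof can be assembled from the topological approach. One first shows
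that $k$ is the Euler number of $F^{-1}(\Gamma)$ \cite{Bolsinov2004,EM2017}.
One then regards $\vartheta$ as a flat connection with singularities, and
expresses the Euler number through its residues. Corollary~\ref{cor/homology}
is a case of the classical relation between the Euler number and the boundary
curves of a section over a punctured surface. The proof above needs neither of
these two steps, since it reads the relation directly from the definition of
monodromy.

Finally, the argument identifies what each residue measures. Apply Stokes'
theorem to the part of $A$ between two pole-free fibers. It shows that the
period $\int_{\gamma_s}\vartheta$ is a step function of $s$, whose jump at
$v_i$ is $\sum_j\int_{\delta_{ij}}\vartheta$. Theorem~\ref{thm/main} says that
over one circuit these jumps add up to the change in the period caused by the
monodromy.

\begin{thebibliography}{99}

\bibitem{Arnold1989}
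V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed.
(Springer, 1989).

\bibitem{Duistermaat1980}
J.~J. Duistermaat, ``On global action-angle coordinates,''
Comm. Pure Appl. Math. \textbf{33}, 687--706 (1980).

\bibitem{Bates1991}
L.~M. Bates, ``Monodromy in the champagne bottle,''
Z. Angew. Math. Phys. \textbf{42}, 837--847 (1991).

\bibitem{Cushman2015}
R.~H. Cushman and L.~M. Bates, \emph{Global Aspects of Classical Integrable
Systems}, 2nd ed. (Birkh\"auser, 2015).

\bibitem{Sugny2008}
D.~Sugny, P.~Marde\v{s}i\'c, M.~Pelletier, A.~Jebrane, and H.~R. Jauslin,
``Fractional Hamiltonian monodromy from a Gauss-Manin monodromy,''
J. Math. Phys. \textbf{49}, 042701 (2008).

\bibitem{Gutierrez2022}
G.~J. Gutierrez Guillen, D.~Sugny, and P.~Marde\v{s}i\'c, ``Hamiltonian
monodromy via spectral Lax pairs,'' arXiv:2112.15325.

\bibitem{Bolsinov2004}
A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian Systems:
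Geometry, Topology, Classification} (Chapman \& Hall/CRC, 2004), Sec.~4.3.2.

\bibitem{EM2017}
K.~Efstathiou and N.~Martynchuk, ``Monodromy of Hamiltonian systems with
complexity 1 torus actions,'' J. Geom. Phys. \textbf{115}, 104--115 (2017).

\bibitem{MBE2020}
N.~Martynchuk, H.~W. Broer, and K.~Efstathiou, ``Hamiltonian monodromy and
Morse theory,'' Comm. Math. Phys. \textbf{375}, 1373--1392 (2020);
arXiv:1901.00705.

\bibitem{MBE2021}
N.~Martynchuk, H.~W. Broer, and K.~Efstathiou, ``Recent advances in the
monodromy theory of integrable Hamiltonian systems,''
Indag. Math. \textbf{32}, 193--223 (2021); arXiv:2001.10998.

\bibitem{EGMS2017}
K.~Efstathiou, A.~Giacobbe, P.~Marde\v{s}i\'c, and D.~Sugny, ``Rotation forms
and local Hamiltonian monodromy,'' J. Math. Phys. \textbf{58}, 022902 (2017);
arXiv:1608.01579.

\bibitem{EB2013}
K.~Efstathiou and H.~W. Broer, ``Uncovering fractional monodromy,''
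Comm. Math. Phys. \textbf{324}, 549--588 (2013).

\bibitem{ME2017}
N.~Martynchuk and K.~Efstathiou, ``Parallel transport along Seifert manifolds
and fractional monodromy,'' Comm. Math. Phys. \textbf{356}, 427--449 (2017);
arXiv:1609.07003.

\end{thebibliography}

\end{document}
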